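\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\def\e{\varepsilon}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\J{\mathbb J}
\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Continuous realization of diagonals]
{On continuous realization of diagonals of selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all bounded selfadjoint operators for which every continuous family of diagonals comes from a continuous family of orthonormal bases. The answer is spectral, and it is the same for the unit interval and for arbitrary parameter spaces. In particular, the theorems of Kadison and of Kaftal and Weiss have solutions depending continuously on the data. We also prove versions of these two theorems for time-dependent operators.
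\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an infinite-dimensional separable complex Hilbert space, and let $A$ belong to the algebra $L(H)$ of bounded operators on $H$. Every orthonormal basis $(e_n)_{n=1}^\infty$ turns $A$ into an infinite matrix, and the main diagonals $(\la Ae_n,e_n\ra)_{n=1}^\infty$ of these matrices form a set $\cD(A)\subset\ell^\infty$. One may ask which sequences belong to $\cD(A)$. One may also ask whether the basis can be made to follow the sequence when the latter varies. This paper answers the second question for selfadjoint $A$.

The first question has a long history. By the Schur--Horn theorem \cite{Horn}, the diagonals of a Hermitian matrix are the vectors majorized by its vector of eigenvalues. Kadison \cite{Kadison} proved that the diagonals of orthogonal projections on $H$ form the set $\mathcal K$ of those $d\in[0,1]^{\N}$ for which the sums
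\[
\sum_{d_n<1/2}d_n\qquad\text{and}\qquad\sum_{d_n\ge1/2}(1-d_n)
\]
either are not both finite or differ by an integer. For a nonnegative null sequence $d$, let $s_m(d)$ be the sum of its $m$ largest terms, and write $d\prec\lambda$ if
\[
s_m(d)\le s_m(\lambda),\quad m\in\N,\qquad\text{and}\qquad\sum_nd_n=\sum_n\lambda_n\le\infty .
\]
Extending work of Arveson and Kadison \cite{AK}, Kaftal and Weiss \cite{KW} showed that the diagonals of an injective positive compact operator with eigenvalue sequence $\lambda$ are the strictly positive null sequences $d\prec\lambda$. M\"uller and Tomilov \cite{MT19} found a Blaschke-type condition which produces diagonals inside the essential numerical range and applies to operators with continuous spectrum. Operators with finite spectrum, and then general selfadjoint operators, were treated by Bownik and Jasper \cite{BJ15,BJ1,BJ2,BJ3}. See \cite{LW} for a survey.

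Much less is known about the second question. The usual constructions reorder $d$, split it into subsequences, and distinguish between convergent and divergent series, and none of these operations is continuous. Motivated by shift-invariant spaces, Bownik and Jasper \cite{BJ14} asked whether the projection in Kadison's theorem can be chosen measurably, and Bownik and Szyszkowski \cite{BS} proved that it can. For finite matrices, continuity properties of the Schur--Horn correspondence were studied by Chen and Li \cite{ChenLi}, and path lifting by Tam \cite{Tam}.

Continuous bases in infinite dimensions were constructed by M\"uller and Tomilov in \cite{MT25}, which is our starting point. In the selfadjoint case they consider a norm continuous $A:[0,1]\to L(H)$ and continuous functions $d_n$ whose values stay in a fixed compact subinterval of the interior of $\conv\sigma_e(A(t))$. This assumption excludes all compact operators, and all diagonals for which Kadison's integer condition or majorization is an actual constraint.

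Here we make no assumption on the position of the diagonals. A \emph{continuous basis} over a topological space $X$ is a sequence $(v_n)_{n=1}^\infty\subset C(X,H)$ such that $(v_n(x))_{n=1}^\infty$ is an orthonormal basis of $H$ for every $x$. We say that $d:X\to\cD(A)$ \emph{lifts} if there is a continuous basis with
\[
\la Av_n(x),v_n(x)\ra=d_n(x),\qquad n\in\N,\ x\in X .
\]
Let $A=A^*$, $a=\min\sigma(A)$ and $b=\max\sigma(A)$. We call $A$
\begin{itemize}
\item \emph{monotone} if it has an orthonormal basis of eigenvectors, indexed by $\N$ or by $\Z$, along which the eigenvalues are nonincreasing or nondecreasing;
\item \emph{of Blaschke type} if neither $a$ nor $b$ is an eigenvalue of finite multiplicity, and $\tr\,(A-a)(b-A)=\infty$.
\end{itemize}
Our main result is the following classification.

\begin{theorem}\label{main}
For a selfadjoint $A\in L(H)$ the following are equivalent.
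\begin{itemize}
\item[(i)] For every topological space $X$, every $d\in C(X,\ell^\infty)$ with values in $\cD(A)$ lifts.
\item[(ii)] Every $d\in C([0,1],\ell^\infty)$ with values in $\cD(A)$ lifts.
\item[(iii)] $A$ is monotone or of Blaschke type.
\end{itemize}
Moreover, assume {\rm(iii)} and let $d:X\to\cD(A)$ be any map. If $A-\alpha$ is compact but not of trace class for some $\alpha\in\mathbb R$, then $d$ lifts if and only if $d\in C(X,\ell^\infty)$. In all other cases, $d$ lifts if and only if each function $d_n$ is continuous.
\end{theorem}

Thus all projections, all positive operators of finite rank, all injective positive compact operators, and all selfadjoint operators without eigenvalues have property (i). On the other hand, (ii) fails for
\[
\diag(1,-1,0,0,\dots)\qquad\text{and}\qquad\diag(0,1,\tfrac12,\tfrac13,\dots).
\]

The proof also allows the operator to vary. First, we obtain a continuous form of Kadison's theorem on the whole of $\mathcal K$, including the sequences subject to the integer condition. Part (i) contains the selection theorem of \cite{BS}.

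\begin{theorem}\label{kadison}
Equip $\mathcal K$ with the topology of coordinatewise convergence.
\begin{itemize}
\item[(i)] There is a strongly continuous map $P:\mathcal K\to L(\ell^2)$ such that $P(d)$ is an orthogonal projection with real matrix and with diagonal $d$.
\item[(ii)] Let $Q:[0,1]\to L(H)$ be a strongly continuous function whose values are orthogonal projections, and let $(d_n)_{n=1}^\infty\subset C([0,1])$ satisfy $d(t)\in\cD(Q(t))$ for all $t$. Then there is a continuous basis with $\la Q(t)v_n(t),v_n(t)\ra=d_n(t)$ for all $n$ and $t$.
\end{itemize}
\end{theorem}

Second, we prove a continuous form of the Kaftal--Weiss theorem.

\begin{theorem}\label{kw}
Let $\mathcal P\subset c_0\times c_0$ be the set of pairs $(\lambda,d)$ of strictly positive sequences such that $\lambda$ is nonincreasing and $d\prec\lambda$.
\begin{itemize}
\item[(i)] There is a norm continuous map $M:\mathcal P\to L(\ell^2)$ such that $M(\lambda,d)$ is unitarily equivalent to $\diag\lambda$ and has diagonal $d$.
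\item[(ii)] Let $A\in C([0,1],L(H))$ have injective positive compact values with eigenvalue sequences $\lambda(t)$. Let $d\in C([0,1],c_0)$ satisfy $(\lambda(t),d(t))\in\mathcal P$ and
\begin{equation}\label{strict}
s_m(d(t))<s_m(\lambda(t)),\qquad m\in\N,\ t\in[0,1].
\end{equation}
Then there is a continuous basis with $\la A(t)v_n(t),v_n(t)\ra=d_n(t)$ for all $n$ and $t$.
\end{itemize}
\end{theorem}

The ranks in Theorem \ref{kadison}(ii) may jump, and the eigenvalues in Theorem \ref{kw}(ii) may cross. Condition \eqref{strict} cannot be omitted, see Remark \ref{rellich}.

We remove the entries of $d$ one at a time, in their given order, and follow the spectrum of the remaining compression. In finite dimensions this procedure is classical, see \cite{ChanLi,FMPS}, and see \cite{LM} for a closed formula in the case of projections. The vectors it produces are discontinuous functions of the data. We show that, for suitable rules of removal, the \emph{matrix} of $A$ in these vectors is nevertheless continuous (Section \ref{elim}) and is unitarily equivalent to $A$ (Sections \ref{two} and \ref{one}).

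To recover a basis from the matrix one has to trivialize its eigenspaces. This is not automatic, since over an infinite-dimensional space, even a contractible one, a continuous field of Hilbert spaces can be nontrivial \cite{DD}. We use a sign argument inspired by the oscillation theory of \cite{GK}. For operators of Blaschke type we adapt the induction of \cite{MT19}. The bases are built in Section \ref{bases}, and Section \ref{negative} provides a path that does not lift for every remaining selfadjoint operator.

We do not address non-selfadjoint operators. Nor do we claim that the bases are equicontinuous in $n$, as they are in \cite{MT25} for equicontinuous data.

\section{Notation and conventions}

Subspaces are closed, $\bigvee$ denotes the closed linear span, and $P_F$ is the orthogonal projection onto $F$. A basis is always orthonormal. We write $A\cong B$ for unitary equivalence, $A_\pm$ for the positive and negative parts of $A=A^*$, and $\sigma_e(A)$ for the essential spectrum. Eigenvalues are listed with multiplicity. The \emph{value} of a unit vector $x$ is the number $\la Ax,x\ra$. Two vectors $x,y$ are \emph{$A$-orthogonal} if $\la x,y\ra=\la Ax,y\ra=0$.

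The letter $\J$ stands for $\N$ or $\Z$, and $(f_i)$ is the standard basis of $\ell^2(\J)$ or of $\mathbb C^L$. An index $i$ is \emph{simple} for a sequence $\mu$ if the number $\mu_i$ occurs in $\mu$ only once. For $d=(d_1,d_2,\dots)$ we put $d'=(d_2,d_3,\dots)$. Continuity of operator functions refers to the norm unless it is called strong.

\section{Preliminaries}

We shall use the finite Schur--Horn theorem, the necessity part of Kadison's theorem, and the following known facts.

\begin{lemma}\label{known}
Let $A=A^*\in L(H)$ and $\conv\sigma_e(A)=[a_e,b_e]$.
\begin{itemize}
\item[(a)] Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $A$ greater than $b_e$, continued by $b_e,b_e,\dots$ if there are finitely many. Then
$\sup\{\tr P_FA:\dim F=m\}=\lambda_1+\dots+\lambda_m$.
\item[(b)] If $a_e<c<b_e$, then every subspace of finite codimension contains a unit vector with value $c$.
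\item[(c)] If $a_e<d_n<b_e$ for all $n$ and $\sum_n\min\{d_n-a_e,b_e-d_n\}=\infty$, then $d\in\cD(A)$.
\item[(d)] If the partial sums of some diagonal of $A$ tend to $0$, then the zero sequence belongs to $\cD(A)$.
\end{itemize}
\end{lemma}

Here (a) is Ky Fan's principle, (b) is in \cite[Lemma 3.1]{MT25}, (c) is the selfadjoint case of \cite[Theorem 1.1]{MT19} (see also \cite[Section 4]{LW}), and (d) is due to P.~Fan \cite{Fan}.

If $T_k\to T$ strongly and the Hilbert--Schmidt norms satisfy $\|T_k\|_2\to\|T\|_2<\infty$, then $\|T_k-T\|_2\to0$. In particular, a strongly continuous family of projections of constant finite rank is norm continuous, and its ranges form a vector bundle. Such a bundle over a contractible metric space is trivial. For jumping ranks we need the following special case of the classification obtained by Robert and Tikuisis \cite{RT}. It is used only for Theorem \ref{kadison}(ii).

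\begin{theorem}\label{modules}
Two countably generated Hilbert $C([0,1])$-modules are isomorphic if their fibres have the same dimension at every point of $[0,1]$.
\end{theorem}

\section{Continuity of successive compressions}\label{elim}

In this section we isolate the mechanism which makes our matrices continuous.

A \emph{state} is a pair $\omega=(\mu,d)$ of bounded real sequences $(\mu_i)_{i\in\J}$ and $(d_n)_{n\in\N}$, where $\mu$ is nonincreasing. We associate with it the operator $A=\diag\mu$ on $\ell^2(\J)$. A \emph{rule} on a set $\cS$ of states assigns to each $\omega\in\cS$ a state $\omega'=(\mu',d')\in\cS$ and a basis $v,(g_j)_{j\in\J}$ of $\ell^2(\J)$, consisting of real vectors, such that
\[
\la Av,v\ra=d_1,\qquad\la Ag_i,g_j\ra=\mu'_j\delta_{ij}.
\]
We put
\begin{equation}\label{coeff}
\eta_i=\la f_i,v\ra,\qquad o_{ij}=\la f_i,g_j\ra,\qquad\rho_j=\la Av,g_j\ra,
\end{equation}
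and regard $o_i=(o_{ij})_j$ and $\rho=(\rho_j)_j$ as functions from $\cS$ to $\ell^2(\J)$.

Identifying $v^\perp$ with $\ell^2(\J)$ by means of $(g_j)$, we can apply the rule to $\omega'$, and so on. This gives an orthonormal sequence $v_1=v,v_2,\dots$ with values $d_1,d_2,\dots$, and bases $(g_j^{(n)})_j$ of $\{v_1,\dots,v_n\}^\perp$. Let $M(\omega)\in L(\ell^2)$ be the operator with the real matrix
\[
M_{mn}(\omega)=\la Av_n,v_m\ra .
\]
We call $\omega$ \emph{reducing} if $\bigvee_nv_n$ reduces $A$.

Suppose that $\cS$ is a metric space on which $d_1$ is continuous and $\|\mu\|_\infty$ is locally bounded. A rule is \emph{regular} if $\omega\mapsto\omega'$ is continuous and, for every $\omega\in\cS$,
\begin{itemize}
\item[(R1)] $\rho$ is continuous at $\omega$, and $\rho(\omega)$ is supported by finitely many indices, all simple for $\mu'$;
\item[(R2)] if $i$ is simple for $\mu$, then $\eta_i$ and $o_i$ are continuous at $\omega$, and $o_i(\omega)$ is supported by finitely many indices, all simple for $\mu'$.
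\end{itemize}
Nothing is required of $\eta_i$ and $o_i$ when $i$ is not simple.

\begin{lemma}\label{cont}
For a regular rule, $M$ is strongly continuous on the set of reducing states.
\end{lemma}

\begin{proof}
Put $w_i^n(\omega)=\la f_i,v_n\ra$. Then $w^n(\omega)$ is a unit vector of $\ell^2(\J)$, $w_i^1=\eta_i$, and
\[
w_i^{n+1}(\omega)=\la o_i(\omega),w^n(\omega')\ra,\qquad
M_{1,n+1}(\omega)=\la\rho(\omega),w^n(\omega')\ra .
\]
For $\xi=o_i$ or $\xi=\rho$ we have
\begin{multline*}
\bigl|\la\xi(\omega),w^n(\omega')\ra-\la\xi(\omega_0),w^n(\omega_0')\ra\bigr|\\
\le\|\xi(\omega)-\xi(\omega_0)\|+\sum_j|\xi_j(\omega_0)|\,|w_j^n(\omega')-w_j^n(\omega_0')| .
\end{multline*}
By (R2) and induction on $n$, the function $w_i^n$ is continuous at every state for which $i$ is simple. By (R1), the entries $M_{1,n+1}$ are then continuous everywhere. Since $M$ is symmetric, $M_{11}=d_1$ and $M_{m+1,n+1}(\omega)=M_{mn}(\omega')$, all entries are continuous.

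Let $\omega^{(n)}$ be the state after $n$ steps. The function
\[
\|Av_n\|^2=\sum_{m\le n}M_{mn}(\omega)^2+\|\rho(\omega^{(n-1)})\|^2
\]
is continuous, and for a reducing state it equals the squared norm of the $n$-th column of $M$. So the columns are norm continuous on the set of reducing states. As $\|M\|$ is locally bounded, the lemma follows.
\end{proof}

\section{Two-sided sequences of eigenvalues}\label{two}

In this section we study a rule for $\J=\Z$ and prove Theorem \ref{kadison}. Let $\cS_\Z$ be the set of states such that
\[
\lim_{i\to-\infty}\mu_i=1,\qquad\lim_{i\to\infty}\mu_i=0,\qquad d_n\in\conv\{\mu_i:i\in\Z\}\quad(n\in\N),
\]
with the topology of coordinatewise convergence. We use the rotation of Chan and Li \cite{ChanLi}, with a particular choice of signs. Put $c=d_1$, choose $k$ with $\mu_k\ge c\ge\mu_{k+1}$ and $\mu_k>\mu_{k+1}$, and write $c=\mu_k\cos^2\phi+\mu_{k+1}\sin^2\phi$ with $\phi\in[0,\pi/2]$. Set
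\begin{equation}\label{rule}
v=\cos\phi\,f_k+\sin\phi\,f_{k+1},\qquad
g_j=\begin{cases}f_j,&j<k,\\ \sin\phi\,f_k-\cos\phi\,f_{k+1},&j=k,\\ -f_{j+1},&j>k.\end{cases}
\end{equation}
Thus $\mu'$ is obtained by replacing the two terms $\mu_k,\mu_{k+1}$ with the single term $\mu_k+\mu_{k+1}-c$. It has the same convex hull as $\mu$, so $\omega'\in\cS_\Z$.

\begin{lemma}\label{reg2}
The rule \eqref{rule} is regular.
\end{lemma}

\begin{proof}
We have $\mu'_j=\mu_j+\mu_{j+1}-c_j$, where $c_j$ is the point of $[\mu_{j+1},\mu_j]$ nearest to $c$. Hence $\omega\mapsto\omega'$ is continuous and $\mu_j\ge\mu'_j\ge\mu_{j+1}$.

Each coordinate $\rho_j=\sqrt{(\mu_j-c)_+(c-\mu_{j+1})_+}$ is continuous, and at most one is nonzero. If $\rho_j\ne0$, then $\mu_j>\mu'_j>\mu_{j+1}$, so $j$ is simple for $\mu'$. Given a state, fix $p<q$ with $\mu_p\ge c\ge\mu_q$. If $\mu_p,\mu_q,c$ are changed by at most $\e$, then $\rho_j^2\le2\e$ for all $j\notin[p,q)$. This proves (R1).

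Let $i$ be simple for $\mu$, which is an open condition, and let $\chi(x)=\min\{x_+,1\}$. Whichever $k$ was chosen, $o_{ij}=0$ for $j\ne i-1,i$, and
\[
o_{ii}=\chi\Bigl(\frac{\mu_i-c}{\mu_i-\mu_{i+1}}\Bigr)^{1/2},\qquad
o_{i,i-1}=-\chi\Bigl(\frac{c-\mu_i}{\mu_{i-1}-\mu_i}\Bigr)^{1/2}.
\]
So $o_i$ and $\eta_i=(1-\|o_i\|^2)^{1/2}$ are continuous. If $o_{ii}\ne0$, then $\mu'_{i-1}=\mu_{i-1}>\mu_i\ge\mu'_i>\mu_{i+1}$, and $i$ is simple for $\mu'$. If $o_{i,i-1}\ne0$, then $\mu_{i-1}>\mu'_{i-1}\ge\mu_i>\mu_{i+1}=\mu'_i$, and $i-1$ is simple for $\mu'$. This proves (R2).
\end{proof}

Next we show that the rule loses no interior eigenvalues. Let $(\lambda,d)\in\cS_\Z$ and $\sum_i\lambda_i(1-\lambda_i)<\infty$. Put
\[
C_k=\sum_{i>k}\lambda_i,\qquad D_k=\sum_{i\le k}(1-\lambda_i),
\]
so that $C_k-D_k=C_0-D_0-k$. Consider the following condition, which combines Kadison's integer condition with a form of the interior majorization of \cite{BJ15}.
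\begin{itemize}
\item[(K)] Whenever $S\subset\N$ is such that $C=\sum_{n\notin S}d_n$ and $D=\sum_{n\in S}(1-d_n)$ are finite, there are $k\in\Z$ and $\tau\ge0$ with $C=C_k+\tau$ and $D=D_k+\tau$.
\end{itemize}

\begin{lemma}\label{necK}
Every diagonal of $\diag\lambda$ satisfies {\rm(K)}.
\end{lemma}

\begin{proof}
Let $(e_n)$ realize $d$, let $Q$ be the projection onto $\bigvee_{n\in S}e_n$, and put $q_i=\la Qf_i,f_i\ra$. Then $C=\sum_i\lambda_i(1-q_i)$ and $D=\sum_i(1-\lambda_i)q_i$. Hence the sums $\sum_{i\le k}(1-q_i)$ and $\sum_{i>k}q_i$ are finite. By Kadison's theorem they differ by an integer. Their difference increases by $1$ when $k$ does, so they are equal for some $k$. For this $k$,
\[
C-C_k=D-D_k=\sum_{i\le k}\lambda_i(1-q_i)-\sum_{i>k}\lambda_iq_i,
\]
and the right-hand side is nonnegative because $\lambda$ is nonincreasing.
\end{proof}

\begin{proposition}\label{complete2}
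If {\rm(K)} holds, then $Y=\{v_n:n\in\N\}^\perp$ is spanned by eigenvectors of $A=\diag\lambda$ with eigenvalues $0$ or $1$. In particular, $(\lambda,d)$ is reducing.
\end{proposition}

\begin{proof}
After $n$ steps, $\Z$ is divided into consecutive finite intervals $B_j^{(n)}$, $j\in\Z$, which we call blocks. Initially the blocks are singletons, and each step merges the blocks numbered $k$ and $k+1$. For a block $B=B_j^{(n)}$, the vector $g_j^{(n)}$ and the vectors $v_m$ produced by mergers inside $B$ form a basis of $\ell^2(B)$. Therefore the projection of any $y\in Y$ onto $\ell^2(B)$ is a multiple of $g_j^{(n)}$.

Call two integers equivalent if they eventually lie in one block. The classes are intervals, and each $v_n$ is supported in one class. Hence $Y$ is the orthogonal sum of its intersections with the spaces $\ell^2(\Gamma)$, where $\Gamma$ runs over the classes. Each class is an increasing union of blocks, so each intersection has dimension at most one. We choose a unit vector in each nonzero intersection and call it a survivor. Since $0\le A\le I$, it suffices to show that every survivor has value $0$ or $1$. Suppose that a survivor $y$, with class $\Gamma$, has value $\beta\in(0,1)$.

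\smallskip
\emph{Case 1: $\Gamma\ne\Z$.} Assume that $\Gamma$ has a largest element $q$. Let $S$ be the set of $n$ for which $v_n$ is supported in $(-\infty,q]$. Computing traces on the two sides of $q$ gives $C\le C_q$ and
\begin{equation}\label{defect}
D_q-D=\sum_z\bigl(1-\la Az,z\ra\bigr)>0,
\end{equation}
where $z$ runs over the survivors supported in $(-\infty,q]$. Take $k,\tau$ from (K). As $D_k\le D<D_q$, we have $k<q$. Then $C_k+\tau=C\le C_q\le C_k$. Consequently $\tau=0$, $\lambda_{k+1}=\dots=\lambda_q=0$, and
\[
D_q-D=q-k\in\Z .
\]
Symmetrically, if $\Gamma$ has a least element $p$, then $\lambda_p=1$, and the values of the survivors supported in $[p,\infty)$ have an integer sum.

If $q$ exists, then either nothing lies to the left of $\Gamma$, or $p$ exists and $\lambda_i=1$ for $i\le p$. In both cases the sum in \eqref{defect} equals $1-\beta$, which is not an integer. If only $p$ exists, then $y$ is the only survivor supported in $[p,\infty)$, and $\beta\in\Z$. Both conclusions are absurd.

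\smallskip
\emph{Case 2: $\Gamma=\Z$.} Let $B_n$ be the block containing $0$ after $n$ steps, and let $h_n$ be its vector $g_j^{(n)}$. Then $|\la y,h_n\ra|\to1$. Define $\theta_n\in[0,\pi/2]$ by $\cos\theta_n=|\la h_{n-1},h_n\ra|$. Since $|\la y,h_{n-1}\ra|=\cos\theta_n\,|\la y,h_n\ra|$, we get $\sum_n\sin^2\theta_n<\infty$. If step $n$ merges $B_{n-1}$ with a neighbour whose vector has value $\nu$, then $|d_n-\nu|\le\sin^2\theta_n$.

Let $S$ be the set of steps $n$ involving a block to the left of $B_{n-1}$. Let $R_n$ be the sum of the values of the vectors of all blocks to the right of $B_n$. Then $R_0=C_0$, $R_n=R_{n-1}$ for $n\in S$, and
\[
d_n\le R_{n-1}-R_n+\sin^2\theta_n,\qquad n\notin S .
\]
Thus $C<\infty$, and symmetrically $D<\infty$. By (K), $C-D\in C_0-D_0+\Z$. But $y,v_1,v_2,\dots$ is a basis, so Lemma \ref{necK} gives $\beta+C-D\in C_0-D_0+\Z$. This again contradicts $0<\beta<1$.
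\end{proof}

The next lemma will provide continuous bases of the infinite-dimensional eigenspaces of $M$.

\begin{lemma}\label{signs}
Let $\omega\in\cS_\Z$ be reducing, let $M=M(\omega)$, and let $x\in\ell^2$ be real.
\begin{itemize}
\item[(a)] If $\dim\ker(M-I)=\infty$ and $x_n>0$ for all large $n$, then $x\not\perp\ker(M-I)$.
\item[(b)] If $\dim\ker M=\infty$ and $(-1)^nx_n>0$ for all large $n$, then $x\not\perp\ker M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $x\perp\ker(M-I)$, and put $z=\sum_nx_nv_n$. As $\omega$ is reducing, $z$ is orthogonal to $\ker(A-I)$, which contains $f_i$ for all sufficiently negative $i$. So for each $n$ the nonzero sequence $(\la z,g_i^{(n)}\ra)_i$ has a first nonzero term, which we call leading.

Consider a step $n$ with $x_n>0$. Let $\xi$ and $\xi'$ be these sequences before and after the step, and let $\xi_l$ be the leading term of $\xi$. By \eqref{rule}, $\xi'_j=\xi_j$ for $j<k$, and
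\begin{gather*}
x_n=\xi_k\cos\phi+\xi_{k+1}\sin\phi,\qquad
\xi'_k=\xi_k\sin\phi-\xi_{k+1}\cos\phi,\\
\xi'_k\sin\phi=\xi_k-x_n\cos\phi .
\end{gather*}
The first identity forces $k\ge l-1$. If $k\ge l$, the leading index does not decrease. If $k=l-1$, then $\xi_l>0$ and $\xi'_{l-1}\le0$. So the leading index can decrease only by $1$, and only by producing a negative leading term. On the other hand, if $\xi_l<0$, then $k\ge l$ and $\xi'_l<0$, where for $k=l$ we use the third identity. Thus a negative leading term stays negative and keeps its index.

It follows that, from some step on, the leading index decreases at most once. Hence the indices $k$ used in all steps are bounded below, say by $p$. Then every $v_n$ lies in $\bigvee_{i\ge p}f_i$, and this space meets $\ker(A-I)$ in a finite-dimensional subspace. This contradicts $\dim\ker(M-I)=\infty$.

(b) Replace $A$, $d_n$ and $f_i$ by $I-A$, $1-d_n$ and $f_{-i}$. Formula \eqref{rule}, with $-k-1$ and $\pi/2-\phi$ in place of $k$ and $\phi$, gives the vectors $v$ and $-g_{-j-1}$. The reflected process therefore produces the vectors $(-1)^{n-1}v_n$. Since the proof of (a) is valid for any admissible choices of $k$, (b) follows.
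\end{proof}

\begin{proof}[Proof of Theorem \ref{kadison}]
(i) Let $\lambda_i=1$ for $i\le0$ and $\lambda_i=0$ for $i>0$. Then $C_k=(-k)_+$ and $D_k=k_+$. Let $d\in\mathcal K$. If the sums $C,D$ in (K) are finite, then $S$ differs from $\{n:d_n\ge1/2\}$ by a finite set, so $D-C\in\Z$. Thus (K) holds with $k=D-C$ and $\tau=\min\{C,D\}$. By Proposition \ref{complete2}, $P(d)=M(\lambda,d)$ is the matrix of the restriction of a projection to a reducing subspace, so it is a projection. It is strongly continuous by Lemmas \ref{cont} and \ref{reg2}.

(ii) Write $P(t)=P(d(t))$. Both $P(t)$ and $Q(t)$ have rank $\sum_nd_n(t)$ and corank $\sum_n(1-d_n(t))$. The functions $P$ and $Q$ act as projections on the Hilbert modules $C([0,1],\ell^2)$ and $C([0,1],H)$. Applying Theorem \ref{modules} to their ranges and to their kernels, we obtain an isomorphism $\Phi$ of these two Hilbert modules with $\Phi P=Q\Phi$. Let $v_n$ be the image under $\Phi$ of the $n$-th standard basis vector.
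\end{proof}

\begin{remark}
The map $P$ cannot be norm continuous, even for the $\ell^\infty$-topology on $\mathcal K$. Indeed, the sequence with $k$ entries $1/k$ followed by zeros is a diagonal only of projections of rank one, and it tends to $0$ as $k\to\infty$.
\end{remark}

\section{Diagonals of compact operator functions}\label{one}

In this section we prove Theorem \ref{kw}. Outside the trace class, rotations of neighbouring eigenvectors may never reach the largest eigenvalue. We therefore need a rule which also lowers the large eigenvalues whenever majorization leaves room for it. We start with a finite-dimensional lemma, whose existence part is the classical converse of the interlacing theorem.

\begin{lemma}\label{finite}
Let $\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\nu_{L-1}\ge\mu_L$, and let $A=\diag\mu$ act on $\mathbb C^L$. There is a real basis $v,g_1,\dots,g_{L-1}$ such that $\la Ag_i,g_j\ra=\nu_j\delta_{ij}$ and, in the notation \eqref{coeff},
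\[
\eta_i\ge0,\qquad o_{ij}\ge0\quad(i\le j),\qquad o_{ij}\le0\quad(i>j).
\]
Assume in addition that
\begin{itemize}
\item[$(*)$] a number occurring $r\ge2$ times in $\nu$ occurs at least $r$ times in $\mu$.
\end{itemize}
Then $\rho$, and also $\eta_i$ and $o_i$ for every $i$ simple for $\mu$, are determined by $\mu$ and $\nu$. Moreover, $\rho$ and these $o_i$ are supported by indices simple for $\nu$.
\end{lemma}

\begin{proof}
If all inequalities are strict, define $\eta_i>0$ by
\begin{equation}\label{cauchy}
R(z):=\frac{\prod_j(z-\nu_j)}{\prod_i(z-\mu_i)}=\sum_i\frac{\eta_i^2}{z-\mu_i}.
\end{equation}
Put $v=\sum_i\eta_if_i$, and let $g_j$ be the normalization of $\sum_i\eta_i(\mu_i-\nu_j)^{-1}f_i$. Then $\|v\|=1$, $g_j\perp v$ and $(A-\nu_j)g_j\in\mathbb Cv$, so this basis is as required. The general case follows by approximation and compactness.

For any basis as in the statement, Cramer's rule gives \eqref{cauchy}, and we also have
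\begin{equation}\label{schur}
\frac1{R(z)}=z-\la Av,v\ra-\sum_j\frac{\rho_j^2}{z-\nu_j},\qquad(\mu_i-\nu_j)o_{ij}=\rho_j\eta_i .
\end{equation}
The left side of the second identity is nonnegative and some $\eta_i$ is positive, so $\rho_j\ge0$. If $\rho_j\ne0$, then $\nu_j$ is a pole of $1/R$, and so it occurs more often in $\nu$ than in $\mu$. By $(*)$, the index $j$ is then simple. Hence the residues of $1/R$ determine $\rho$.

Let $i$ be simple for $\mu$. Then \eqref{cauchy} determines $\eta_i$. If $\nu_j\ne\mu_i$, then \eqref{schur} determines $o_{ij}$, and $o_{ij}\ne0$ implies $\rho_j\ne0$. By $(*)$ there is at most one $j$ with $\nu_j=\mu_i$. This $j$ is simple, and $o_{ij}$ is determined by its sign and by $\eta_i^2+\|o_i\|^2=1$.
\end{proof}

Let $\cS_\N\subset c_0\times c_0$ be the set of states with $\J=\N$, with all $\mu_i$ and $d_n$ positive, and with $s_m(d)\le s_m(\mu)$ for all $m$. For such a state put $c=d_1$ and $G_j=(\mu_{j+1},\mu_j)$, and define
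\begin{align*}
\gamma_m&=\min\{s_m(\mu),\,s_{m+1}(\mu)-c\}-s_m(d'),\\
\kappa_j&=\frac1{4\mu_1}\min\Bigl\{c,\ \inf_{m\ge j}\bigl(\gamma_m+(2c-4\mu_{m+1})_+\bigr)\Bigr\},\\
\kappa&=\sum_j\kappa_j\,|G_j\cap(c,\infty)|,
\end{align*}
where $|\cdot|$ denotes length. Since $s_m(d')\le s_m(d)$ and $s_m(d')+c\le s_{m+1}(d)$, we have $\gamma_m\ge0$. Also $0\le\kappa_j\le1/4$ and $\kappa\le c/4$. Define $h$ almost everywhere on $(0,\mu_1)$, and then $\mu'$, by
\[
h=\begin{cases}1&\text{on }(0,c/2],\\ 1-2\kappa/c&\text{on }(c/2,c],\\ \kappa_j&\text{on }G_j\cap(c,\infty),\end{cases}
\qquad\qquad\mu'_j=\mu_j-\int_{G_j}h .
\]
Then $\int_0^{\mu_1}h=c$ and $\mu_j\ge\mu'_j\ge\mu_{j+1}$. Let $L$ be the least index with $\mu_L<c/2$, so that $\mu'_j=\mu_{j+1}$ for $j\ge L$. Choose $v,g_1,\dots,g_{L-1}$ by Lemma \ref{finite} with $\nu_j=\mu'_j$, and put $g_j=-f_{j+1}$ for $j\ge L$. Comparison of traces gives $\la Av,v\ra=c$.

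\begin{lemma}\label{reg1}
This is a regular rule on $\cS_\N$, and
\begin{equation}\label{room}
s_m(\mu')-s_m(d')\ge\tfrac34\gamma_m,\qquad m\in\N .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
s_m(\mu')-s_m(d')=\gamma_m-\int_{\mu_{m+1}}^{\mu_1}\bigl(h-1_{(0,c]}\bigr).
\]
If $\mu_{m+1}\le c/2$, the integral vanishes. Otherwise it is at most $\mu_1\max_{j\le m}\kappa_j\le\gamma_m/4$. This proves \eqref{room}, and so $\omega'\in\cS_\N$. Near a given state, only finitely many $m$ matter in the definition of $\kappa_j$, and $\mu'_j=\mu_{j+1}$ outside a fixed finite set of $j$. Hence $\omega\mapsto\omega'$ is continuous.

We check $(*)$ for $\nu=\mu'$. By interlacing, a number which does not occur in $\mu$ occurs at most once in $\mu'$. Suppose that a number occupies the places $p,\dots,q$ in $\mu$ and occurs more often in $\mu'$. Then $p\ge2$, $\mu'_{p-1}=\mu_p$ and $\mu'_q=\mu_q$. So $h=1$ on the nonempty interval $G_{p-1}$, and $h=0$ on the nonempty interval $G_q$ lying below it. This is impossible, since $h\ge1/2$ below $c$ and $h\le1/4$ above $c$.

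Fix a state $\omega_0$ and an index $i$. Choose $L\ge i$ such that $\mu_{L+1}<\mu_L<c/2$ at $\omega_0$. For all states near $\omega_0$, the vectors $v,g_1,\dots,g_{L-1}$ have the properties in the first part of Lemma \ref{finite} for this fixed $L$. These properties pass to limits. Compactness of the orthogonal group and the second part of Lemma \ref{finite}, applied at $\omega_0$, now give (R1) and (R2).
\end{proof}

We prove completeness in a form which tolerates small errors.

\begin{proposition}\label{complete1}
Let $A$ be injective, positive and compact, and let $(v_n)$ be an orthonormal sequence with values $d_n$, where $\sum_nd_n=\tr A$. Let $\mu^{(n)}$ be the eigenvalue sequence of the compression of $A$ to $\{v_1,\dots,v_n\}^\perp$. Let $(\mu^{(n)})'$ be given by the above rule at the state $(\mu^{(n)},(d_{n+1},d_{n+2},\dots))$. If
\[
\sum_n\bigl\|\mu^{(n+1)}-(\mu^{(n)})'\bigr\|_\infty<\infty,
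\]
then $(v_n)$ is a basis.
\end{proposition}

\begin{proof}
The states in question belong to $\cS_\N$ by Lemma \ref{known}(a). Let $Y=\{v_n:n\in\N\}^\perp$. If $\tr A<\infty$, then $\tr P_YA=0$, and so $Y=0$. Suppose that $\sum_nd_n=\infty$ and $Y\ne0$.

Since $A$ is compact, the compressions converge in norm to $P_YAP_Y$. Let $\beta>0$ be the largest eigenvalue of this operator, $r$ its multiplicity, and $y\in Y$ a corresponding unit eigenvector. There is $\e>0$ such that, for all large $n$, the sequence $\mu=\mu^{(n)}$ and the number $c=d_{n+1}$ satisfy
\[
\mu_r\ge\beta,\qquad\mu_{r+1}\le\beta-\e,\qquad c<\min\{\e,\beta-\e\}.
\]
Write $d'=(d_{n+2},d_{n+3},\dots)$. Apply Lemma \ref{known}(a) to the $n$-th compression, using $y$ and $m$ of the vectors $v_{n+2},v_{n+3},\dots$, first without and then with $v_{n+1}$. This gives
\[
s_m(d')+\beta\le s_{m+1}(\mu),\qquad s_m(d')+c+\beta\le s_{m+2}(\mu).
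\]
Hence $\gamma_m\ge\beta-\mu_{m+1}\ge\e>c$ for $m\ge r$, and so $\kappa_r=c/(4\mu_1)$. As $G_r\cap(c,\infty)\supset(\beta-\e,\beta)$, we obtain
\[
\mu_r^{(n)}-\mu_r^{(n+1)}\ge\frac{\e\,d_{n+1}}{4\|A\|}-\bigl\|\mu^{(n+1)}-(\mu^{(n)})'\bigr\|_\infty
\]
for all large $n$. Summation over $n$ yields a contradiction.
\end{proof}

For a moving operator, one step of the rule can be carried out continuously up to an arbitrarily small error. Call a state in $\cS_\N$ \emph{strict} if $s_m(d)<s_m(\mu)$ for all $m$.

\begin{lemma}\label{step}
Let $B\in C([0,1],L(H))$ have positive compact values of infinite rank, with sequences $\mu(t)$ of nonzero eigenvalues. Let $d\in C([0,1],c_0)$ be such that all $(\mu(t),d(t))$ are strict states, and let $\e>0$. Then there is a continuous unit vector $v(t)$ in the range of $B(t)$ such that $\la B(t)v(t),v(t)\ra=d_1(t)$, and the nonzero eigenvalues $\nu(t)$ of the compression of $B(t)$ to $v(t)^\perp$ have the following properties: $\|\nu(t)-\mu'(t)\|_\infty<\e$, and $(\nu(t),d'(t))$ is strict.
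\end{lemma}

\begin{proof}
Put $c=d_1$. Choose $L$ with $\mu_L(t)<c(t)/2$ for all $t$, and let $0<\alpha<\min_t\mu_L(t)$. Let $E(t)$ be the spectral subspace of $B(t)$ for $(\alpha,\infty)$, and let $m_0=\max_t\dim E(t)$. Denote by $\Omega(t)$ the set of unit vectors $v\in E(t)$ such that
\[
\la B(t)v,v\ra=c(t),\qquad B(t)v\ne c(t)v,\qquad\|\nu-\mu'(t)\|_\infty<\e,
\]
where $\nu$ lists the nonzero eigenvalues of the compression to $v^\perp$.

Strictness gives $\gamma_m>0$ for all $m$. By \eqref{room}, after decreasing $\e$ we have $s_m(\nu)>s_m(d'(t))$ for $m\le m_0$ and $v\in\Omega(t)$. For $m>m_0$, Lemma \ref{known}(a) gives $s_m(\nu)\ge s_{m+1}(\mu(t))-c(t)>s_m(d'(t))$. So it suffices to find a continuous selection of $\Omega$.

\smallskip
\emph{Step 1: each $\Omega(t)$ is nonempty and path connected.} Let $\beta_1>\dots>\beta_r$ be the distinct eigenvalues of $B(t)$ on $E(t)$, so that $\beta_1>c>\beta_r$. For a unit vector $v\in E(t)$, let $p_l$ be the squared norm of its component in the $l$-th eigenspace. The polynomial $\sum_lp_l\prod_{j\ne l}(z-\beta_j)$ has roots $\zeta_l\in[\beta_{l+1},\beta_l]$, $1\le l<r$. By Lagrange interpolation, $p\mapsto\zeta$ is a homeomorphism of the probability simplex onto the box $\prod_l[\beta_{l+1},\beta_l]$.

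The sequence $\nu$ arises from $\mu(t)$ by deleting one copy of each $\beta_l$ and inserting the $\zeta_l$, at places independent of $\zeta$. Also, $\la B(t)v,v\ra=\sum\beta_l-\sum\zeta_l$. So the first and third conditions on $v$ define a convex subset of the box. It is nonempty, since the vector given by the rule satisfies these conditions. The second condition removes at most one point, a vertex of the box, and this preserves convexity. If that vertex belongs to the convex set, a small move towards the point with value $c$ and $p$ supported by $\{1,r\}$ gives another point of the set. Finally, a path of weights $p$ lifts to a path of vectors, and the vectors with given $p$ form a product of complex spheres, which is path connected.

\smallskip
\emph{Step 2: selection.} Fix $t_0$ and a compact set $K\subset\Omega(t_0)$. For $(t,w)$ near $\{t_0\}\times K$ put $T=B(t)-c(t)$. Since $Tw\ne0$, the equation
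\[
\la T(w+sTw),w+sTw\ra=\la Tw,w\ra+2s\|Tw\|^2+s^2\la T^3w,w\ra=0
\]
has a unique small real root $s$, which is continuous in $(t,w)$. Let $R(t,w)$ be the normalization of $w+sTw$. On a sufficiently small neighbourhood of $\{t_0\}\times K$, we have $R(t,w)\in\Omega(t)$ if $w\in E(t)$, and $R(t,w)=w$ if $w\in\Omega(t)$.

Let $\psi$ be a continuous function equal to $0$ on $[0,\alpha]$ and to $1$ on $\sigma(B(t_0))\cap(\alpha,\infty)$. For $w_0\in\Omega(t_0)$, the function $R(t,\psi(B(t))w_0)$ is a selection near $t_0$. Hence $[0,1]$ splits into finitely many closed intervals carrying selections.

To join them, let $u$ be a selection on $[t_0,t_1]$, and let $w_0\in\Omega(t_0)$. Choose a path $\pi:[0,1]\to\Omega(t_0)$ from $w_0$ to $u(t_0)$, and let $K$ be its image. For small $\delta>0$, replace $u(t)$ on $[t_0,t_0+\delta]$ by
\[
R\Bigl(t,\ u(t)+\psi(B(t))\bigl(\pi((t-t_0)/\delta)-u(t_0)\bigr)\Bigr).
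\]
This is a continuous selection on $[t_0,t_1]$ starting at $w_0$. Proceeding from left to right, we obtain a selection on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kw}]
(i) For $(\lambda,d)\in\mathcal P$, the rule produces a basis by Proposition \ref{complete1}. Hence $M(\lambda,d)\cong\diag\lambda$, and $M$ is strongly continuous on $\mathcal P$ by Lemmas \ref{cont} and \ref{reg1}. For $\e>0$, the function $(M-\e)_+$ is strongly continuous and has a continuous Hilbert--Schmidt norm, so it is norm continuous. Since $\|M-(M-\e)_+\|\le\e$, so is $M$.

(ii) Suppose that $v_1,\dots,v_n$ have been constructed, and let $Q_n(t)$ be the projection onto $\{v_1(t),\dots,v_n(t)\}^\perp$. Apply Lemma \ref{step} to $Q_nAQ_n$, the sequence $(d_{n+1},d_{n+2},\dots)$ and $\e=2^{-n}$. This gives $v_{n+1}$ and preserves strictness. By Proposition \ref{complete1}, $(v_n(t))$ is a basis for each $t$.
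\end{proof}

\begin{remark}\label{rellich}
An example of Rellich's type shows that \eqref{strict} is needed. For $t>0$, let $\Pi(t)$ be the projection of $\mathbb C^2$ onto the line spanned by $(\cos t^{-1},\sin t^{-1})$, and let $\Pi(0)=0$. Take $A(t)=(2I+t\Pi(t))\oplus\diag(1,\frac12,\dots)$ and $d(t)=\lambda(t)$. Then $v_1(t)$ must span the range of $\Pi(t)$ for $t>0$, so it has no limit at $0$.
\end{remark}

\section{Continuous bases}\label{bases}

We now prove the positive part of Theorem \ref{main}. It suffices to lift the identity map of $\cD(A)$, equipped with the appropriate topology. The problem is unchanged if $A$ is replaced by $\alpha A+\beta$, with real $\alpha\ne0$ and $\beta$, and it is trivial for scalar $A$.

\begin{proposition}\label{monotone}
Let $A$ be monotone and not of Blaschke type. Give $\cD(A)$ the norm topology if $A-\alpha$ is compact but not of trace class for some $\alpha$, and the coordinatewise topology otherwise. Then the identity map of $\cD(A)$ lifts.
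\end{proposition}

\begin{proof}
We first show that $\cD(A)$ is star-shaped and carries a strongly continuous function $M(d)\cong A$ with diagonal $d$. After normalization there are three cases.

\smallskip
\emph{Case 1: $A=\diag\lambda$ with $\lambda$ as in Section {\rm\ref{two}}.} Here $\sum_i\lambda_i(1-\lambda_i)<\infty$, because $A$ is not of Blaschke type. Let $\mathcal X$ be the set of $d$ such that $(\lambda,d)\in\cS_\Z$, (K) holds, and $\sum d_n=\sum(1-d_n)=\infty$. Then $\cD(A)\subset\mathcal X$ by Lemma \ref{necK}.

For $d\in\mathcal X$, Proposition \ref{complete2} shows that $M(d)=M(\lambda,d)$ can differ from $A$ only by smaller multiplicities of $0$ and $1$. If $1$ is an eigenvalue of $A$, then the other eigenvalues are summable, and $\tr M(d)=\infty$ forces $\dim\ker(M(d)-I)=\infty$. The same argument applies to $0$. Thus $M(d)\cong A$ and $\mathcal X=\cD(A)$. Condition (K) is vacuous for sequences bounded away from $0$ and $1$, so $\mathcal X$ is star-shaped about $(\frac12,\frac12,\dots)$.

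\smallskip
\emph{Case 2: $A\ge0$ has finite rank and $\|A\|<1$.} Extend its eigenvalue sequence $(\lambda_i)_{i\ge1}$ by $\lambda_i=1$ for $i\le0$. Let $\mathcal X$ be the convex set of nonnegative $d\prec(\lambda_i)_{i\ge1}$, which contains $\cD(A)$. Let $d\in\mathcal X$. A set $S$ as in (K) is finite, and (K) holds with
\[
k=\#S,\qquad\tau=\sum_{i=1}^k\lambda_i-\sum_{n\in S}d_n .
\]
So $M(d)=M(\lambda,d)$ has the same eigenvalues in $(0,1)$ as $A$. Since $\tr M(d)=\tr A$, the number $1$ is not an eigenvalue. Again $M(d)\cong A$ and $\mathcal X=\cD(A)$.

In Cases 1 and 2, strong continuity follows from Lemmas \ref{cont} and \ref{reg2}.

\smallskip
\emph{Case 3: $A$ is injective, positive and compact.} By Lemma \ref{known}(a) and Theorem \ref{kw}(i), $\cD(A)$ is the convex set $\{d:(\lambda,d)\in\mathcal P\}$, and $M(d)=M(\lambda,d)$ is as required. If $\tr A<\infty$, then all diagonals are positive and have the same finite sum. So coordinatewise convergence in $\cD(A)$ implies convergence in $\ell^1$, and the two topologies agree.

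\smallskip
In all three cases every eigenvalue $\beta$ of $A$ is isolated in $\sigma(A)$. Hence the projection $E_\beta(d)$ onto $\ker(M(d)-\beta)$ is strongly continuous. We claim that its range has a basis depending continuously on $d$. For finite multiplicity this holds because $\cD(A)$ is contractible.

Infinite multiplicity occurs only in Cases 1 and 2, for $\beta\in\{0,1\}$. Let $\beta=1$ and $x^{(p)}=(n^{-p})_{n\ge1}$, $p\in\N$. Every nontrivial real linear combination of these vectors has terms of one strict sign from some place on. By Lemma \ref{signs}(a), the real vectors $E_1(d)x^{(p)}$ are linearly independent for every $d$. Moreover, the $x^{(p)}$ span $\ell^2$: if $y_m$ is the first nonzero term of $y\in\ell^2$, then $m^p\la y,x^{(p)}\ra\to y_m$. So the Gram--Schmidt process turns $(E_1(d)x^{(p)})_p$ into a continuous basis of $\ker(M(d)-I)$. For $\beta=0$, use the vectors $((-1)^nn^{-p})_{n\ge1}$ and Lemma \ref{signs}(b). This proves the claim.

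Let $(y_i)$ be a basis of eigenvectors of $A$. By the claim, there is a continuous basis $(u_i(d))$ of $\ell^2$ consisting of eigenvectors of $M(d)$ with the same eigenvalues. Let $v_n(d)$ be the image of the $n$-th standard basis vector under the unitary $u_i(d)\mapsto y_i$. These vectors form a basis of $H$ with values $d_n$. They have norm one and continuous coordinates, so they are continuous.
\end{proof}

For operators of Blaschke type we follow \cite{MT19,MT25}: each new vector captures a small part of a target vector. The targets are now scheduled by the partial sums of the Blaschke series, which makes the construction continuous in $d$.

\begin{proposition}\label{blaschke}
If $A$ is of Blaschke type, then the identity map of $\cD(A)$, with the coordinatewise topology, lifts.
\end{proposition}

\begin{proof}
Assume that $a=0$ and $b=1$. Both points lie in $\sigma_e(A)$. The set $W$ of values of unit vectors consists of $(0,1)$ and of those endpoints which are eigenvalues. For $d\in\cD(A)$ we have $d_n\in W$. Put $\delta_n=d_n(1-d_n)$ and $\tau_n=\delta_1+\dots+\delta_n$. By Jensen's inequality, $\sum_n\delta_n\ge\tr A(I-A)=\infty$.

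Choose a strictly increasing sequence $(w_j)$, indexed by an interval of $\Z$, with convex hull $W$ and no accumulation point in $W$. Fix a basis $(y_m)$ of $H$. By Lemma \ref{known}(b), and since the endpoint eigenspaces are zero or infinite-dimensional, we can choose inductively mutually $A$-orthogonal unit vectors $u_{n,j}$ with values $w_j$, such that $u_{n,j}$ is $A$-orthogonal to $y_1,\dots,y_n$. Set
\[
u_n(c)=\sqrt{1-\theta}\,u_{n,j}+\sqrt\theta\,u_{n,j+1}\quad\text{if}\quad c=(1-\theta)w_j+\theta w_{j+1},\ \ 0\le\theta\le1 .
\]
Then $u_n$ is continuous on $W$, and $u_n(c)$ is a unit vector with value $c$.

Choose $m(p)\le p$, $p\in\N$, taking every positive integer value infinitely often. Define a continuous $y:[0,\infty)\to H$ by $y(0)=0$, by $y=y_{m(p)}$ on $[2p,2p+1]$, and by linear interpolation elsewhere. Then $\|y(\tau_n)\|\le1$ and $y(\tau_n)\in\bigvee_{m\le n}y_m$.

Suppose that continuous orthonormal $v_1,\dots,v_{n-1}$ have been defined, with values in the span of the vectors $y_m$ and $u_{m,j}$, $m<n$. Let $z_n$ be the projection of $y(\tau_n)$ onto $\{v_1,\dots,v_{n-1}\}^\perp$. Put
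\[
c_n=\frac{d_n-\delta_n\la Az_n,z_n\ra}{1-\delta_n\|z_n\|^2},\qquad
v_n=\sqrt{\delta_n}\,z_n+\sqrt{1-\delta_n\|z_n\|^2}\,u_n(c_n).
\]
If $d_n\in\{0,1\}$, then $c_n=d_n$. Otherwise $c_n\ge d_n^2>0$ and $1-c_n\ge(1-d_n)^2>0$. So $c_n\in W$, and $v_n$ is well defined and continuous in $d$. The vector $u_n(c_n)$ is $A$-orthogonal to $z_n,v_1,\dots,v_{n-1}$. Hence $v_n$ is a unit vector with value $d_n$, orthogonal to its predecessors.

Fix $d$ and $m$, and let $r=\dist(y_m,\bigvee_nv_n)$. If $\tau_n\in[2p,2p+1]$ and $m(p)=m$, then
\[
|\la y_m,v_n\ra|^2=\delta_n\|z_n\|^4\ge\delta_nr^4 .
\]
Since $\delta_n\le1/4$, the $\delta_n$ belonging to each such $p$ have sum at least $3/4$. Bessel's inequality gives $r=0$. Thus $(v_n)$ is a basis.
\end{proof}

\section{Paths of diagonals that do not lift}\label{negative}

It remains to exclude all other selfadjoint operators. In each of the three lemmas below we find $d(\cdot)\in C([0,1],\ell^\infty)$ with values in $\cD(A)$, and we write $d^k=d(1/k)$ and $d=d(0)$. A lift would give bases $(e_n^k)_n$ realizing $d^k$ and converging termwise to a basis $(e_n)_n$. We show that this is impossible.

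In the first two lemmas we only specify $d^k$ and $d$, with $\|d^k-d\|_\infty\to0$ and with the segments $[d,d^k]$ contained in $\cD(A)$. The path then runs back and forth along these segments.

\begin{lemma}\label{bad1}
Suppose that $\beta=\max\sigma(A)$ is an eigenvalue of finite multiplicity. Suppose also that either $\sigma_e(A)$ has at least two points, or $A$ is compact and $\tr A_+=\tr A_-=\infty$. Then condition {\rm(ii)} of Theorem {\rm\ref{main}} fails.
\end{lemma}

\begin{proof}
Let $[a_e,b_e]=\conv\sigma_e(A)$. In the first case choose $d_n\in(a_e,b_e)$ with $d_{2n}=(a_e+b_e)/2$ and $d_{2n-1}\to b_e$. In the second case let $d=0$. In both cases,
\begin{itemize}
\item[$(\dagger)$] after deleting any finite set of entries, $d$ is a diagonal of the compression of $A$ to any subspace of finite codimension.
\end{itemize}
In the first case this is Lemma \ref{known}(c). In the second, the positive and the negative eigenvalues of the compression both have infinite sums, by interlacing. So all its eigenvalues can be arranged into a series with sum $0$, and Lemma \ref{known}(d) applies.

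Let $y$ be a unit eigenvector for $\beta$. We claim that there are finite-dimensional subspaces $F_k$ and numbers $\e_k\to0$ such that
\[
m_k:=\frac{\tr P_{F_k}A}{\dim F_k}\to b_e,
\]
and $\dist(y,F)\le\e_k$ whenever $\dim F=\dim F_k$ and $\tr P_FA=\tr P_{F_k}A$. If $\beta=b_e$, take $F_k=\ker(A-\beta)$ and $\e_k=0$. If $\beta>b_e$, let $(\lambda_i)$ be as in Lemma \ref{known}(a), and take $F_k$ of dimension $k$ with $\tr P_{F_k}A\ge\lambda_1+\dots+\lambda_k-1/k$. For $F$ as above,
\[
\tr P_F(A-\lambda_k)_+\ge\tr P_F(A-\lambda_k)\ge\tr(A-\lambda_k)_+-1/k .
\]
Hence $(\beta-\lambda_k)\dist(y,F)^2\le1/k$. Since $\lambda_k\to b_e$, the claim follows.

Let $J_k$ consist of $\dim F_k$ odd integers greater than $k$. Define $d^k$ by replacing the entries $d_j$, $j\in J_k$, with $m_k$. Then $\|d^k-d\|_\infty\to0$. By the Schur--Horn theorem, $F_k$ has a basis $(w_j)_{j\in J_k}$ with all values equal to $m_k$. By $(\dagger)$, there are orthonormal vectors $z_j\perp F_k+AF_k$, $j\in J_k$, with values $d_j$. For $0\le\theta\le1$, the vectors $\sqrt{1-\theta}\,z_j+\sqrt\theta\,w_j$ are orthonormal and have values $(1-\theta)d_j+\theta m_k$. Completing them by $(\dagger)$, we see that $[d,d^k]\subset\cD(A)$.

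If $(e_n^k)_n$ realizes $d^k$, the claim applies to $F=\bigvee_{j\in J_k}e_j^k$. So $|\la y,e_n^k\ra|\le\e_k$ for $n\le k$. The limit basis would be orthogonal to $y$.
\end{proof}

\begin{lemma}\label{bad2}
If $A$ is compact, $A_+\ne0$, $A_-\ne0$ and $\tr A_+<\infty$, then condition {\rm(ii)} of Theorem {\rm\ref{main}} fails.
\end{lemma}

\begin{proof}
List all eigenvalues as $(\lambda_n)_{n\ge1}$, with $\lambda_1>0>\lambda_2$. Let $\delta=\frac12\min\{\lambda_1,-\lambda_2\}$. For $k\ge2$ choose disjoint sets $J_k^+,J_k^-$, each consisting of $k$ integers greater than $k$, on which $|\lambda_n|\le\delta/(2k)$. Put
\[
d=d^1=(\lambda_1-\delta,\lambda_2+\delta,\lambda_3,\dots),\qquad
d^k=d+\frac\delta k\bigl(1_{J_k^+}-1_{J_k^-}\bigr).
\]
For $0\le\theta\le1$, the sequence $d+\theta(d^k-d)$ arises from $\lambda$ by the following transfers: $\theta\delta/k$ from the first entry to each entry in $J_k^+$; $\theta\delta/k$ from each entry in $J_k^-$ to the second entry; and $(1-\theta)\delta$ from the first entry to the second. Each transfer goes from a larger entry to a smaller one without reversing their order. By the finite Schur--Horn theorem, $[d,d^k]\subset\cD(A)$.

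If $(e_n^k)_n$ realizes $d^k$, then
\[
\sum_{n\le k}\la A_+e_n^k,e_n^k\ra\le\tr A_+-\sum_{n\in J_k^+}d_n^k\le\tr A_+-\delta/2 .
\]
For the limit basis this gives $\sum_n\la A_+e_n,e_n\ra<\tr A_+$, which is impossible.
\end{proof}

\begin{lemma}\label{bad3}
Let $A\ge0$, let $\ker A\ne0$, and let the positive eigenvalues of $A$ accumulate at $0$. Suppose that either $A$ is compact, or $A\le I$ and $\tr A(I-A)<\infty$. Then condition {\rm(ii)} of Theorem {\rm\ref{main}} fails.
\end{lemma}

\begin{proof}
The operator $A$ has a basis of eigenvectors. Write $H=H_0\oplus H_1\oplus H_2$, where $H_0=\ker A$ and $H_1$ is spanned by infinitely many eigenvectors whose eigenvalues are positive and summable. A basis of eigenvectors of $H_2$ will be kept at fixed positions in all our bases, so we describe only the bases of $H_0\oplus H_1$.

Pair each basis vector of $H_0$ with a different eigenvector in $H_1$, and rotate each pair by $\pi/4$. This gives a strictly positive diagonal $p$ of $A$ on $H_0\oplus H_1$. It is majorized by the eigenvalues of $A$ on $H_1$. So the rule of Section \ref{one} realizes $p$ by a basis $(v_n)$ of $H_1$, in which each $v_n$ is a finite linear combination of eigenvectors.

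Choose $\alpha_k\in(0,1)$, with $\alpha_k\to0$, such that $v_1,\dots,v_k$ lie in the spectral subspace of $A$ for $(\alpha_k,\infty)$. Complete $v_1,\dots,v_k$ to a basis $\mathcal B_k$ of $H_0\oplus H_1$, each vector of which lies in this spectral subspace or in its orthogonal complement. Join $\mathcal B_k$ to $\mathcal B_{k+1}$ by a norm continuous path of unitaries of $H_0\oplus H_1$ fixing $v_1,\dots,v_k$. Along this path the diagonal begins with $p_1,\dots,p_k$, and its other entries are nonnegative and have sum $\sum_{n>k}p_n$. So the diagonals converge uniformly to $p$. Adding the basis of $H_2$, we get a continuous path in $\cD(A)$ whose endpoint $d$ is strictly positive.

Fix $k$ and write $\alpha=\alpha_k$. Let $\psi(x)=(x-\alpha)_+$ if $A$ is compact, and let $\psi(x)=\min\{(1-\alpha)x,\alpha(1-x)\}$ otherwise. The function $\psi$ is convex or concave, and it is affine on each side of its corner $\alpha$. By the choice of $\mathcal B_k$,
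\[
\sum_n\psi(d_n^k)=\tr\psi(A)<\infty .
\]
Hence, for any basis $(e_n^k)_n$ realizing $d^k$, Jensen's inequality between $\psi(d_n^k)$ and $\la\psi(A)e_n^k,e_n^k\ra$ is an equality for every $n$. So the spectral measure of $e_n^k$ is carried by $[0,\alpha_k]$ or by $[\alpha_k,\infty)$. For fixed $n$ and large $k$ we have $d_n^k>\alpha_k$, and therefore $e_n^k\perp\ker A$. The limit basis would be orthogonal to $\ker A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{monotone} and \ref{blaschke} give (iii)$\Rightarrow$(i), and also sufficiency in the last two assertions of the theorem. Continuity of each $d_n$ is clearly necessary for a lift. A continuous basis defines a unitary-valued function $U$ such that $U$ and $U^*$ are strongly continuous. If $A-\alpha$ is compact, then $U^*AU$ is norm continuous, so $d\in C(X,\ell^\infty)$ is necessary in that case. The implication (i)$\Rightarrow$(ii) is trivial.

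Assume (ii), and suppose first that $\sigma_e(A)$ has at least two points. By Lemma \ref{bad1}, applied to $A$ and $-A$, neither endpoint of $\sigma(A)$ is an eigenvalue of finite multiplicity. We may assume that the endpoints are $0$ and $1$, and both then belong to $\sigma_e(A)$. If $\tr A(I-A)=\infty$, then $A$ is of Blaschke type. Otherwise $A$ has a basis of eigenvectors, and its eigenvalues in $(0,1)$ have finite multiplicities and can accumulate only at $0$ and $1$. Apply Lemma \ref{bad3} to $A$ and $I-A$. It shows that each endpoint is either an isolated eigenvalue of infinite multiplicity, or a limit of eigenvalues which is not itself an eigenvalue. So the eigenvalues form a monotone sequence indexed by $\Z$.

Finally, suppose that $\sigma_e(A)$ is a single point. We may assume that $A$ is compact. Lemmas \ref{bad1} and \ref{bad2}, applied to $A$ and $-A$, show that $A_+=0$ or $A_-=0$. Say $A\ge0$. By Lemma \ref{bad3}, $A$ has finite rank or is injective. In both cases its eigenvalues form a monotone sequence indexed by $\N$.
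\end{proof}

\end{document}
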